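\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\J{{\cal J}}
\def\A{{\cal A}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\w{\wedge}
\def\pa{\partial}
\def\ome{\omega}
\def\Lam{\Lambda}
\def\vth{\vartheta}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\title{Uniqueness of Generalized Complex Structures on del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider stable generalized complex structures on compact $4$-manifolds whose type change locus $D$ is connected with $D\cdot D>0$. We attach to such a structure a real number, its mass, and prove that the mass is non-negative. It vanishes exactly when the structure deforms to a holomorphic Poisson structure on a del Pezzo surface. If the mass vanishes and the residue lattice lies in a certain residual set, the structure is itself equivalent to a holomorphic Poisson structure, and hence is generalized K\"ahler. It follows that $\C P^2$ has only one deformation class of stable generalized complex structures whose type change locus is smoothly isotopic to a cubic curve. If the locus may be knotted, there are infinitely many.
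\end{abstract}
\tableofcontents

\section{Introduction}
A holomorphic Poisson structure $\beta$ on a complex surface $S$ defines a generalized complex structure $\J_\beta$ in the sense of Hitchin \cite{Hi}. It is of symplectic type away from the anti-canonical divisor $D=\{\beta=0\}$ and of complex type along $D$. When $S$ is K\"ahler, Goto proved that the K-deformations determined by $D$ are unobstructed, and used them to construct bihermitian structures \cite{Go1}. When $D$ is smooth, $\J_\beta$ is a {\it stable} generalized complex structure, and its small deformations are described by periods \cite{Go3}, \cite{CG2}.

These theorems describe a neighbourhood of a structure which is already known. Surgery, on the other hand, produces many stable structures with no holomorphic origin \cite{CG1}, \cite{GH}. This leads to a global question:
\begin{center}
Which generalized complex $4$-manifolds are holomorphic Poisson surfaces?
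\end{center}
For symplectic forms on $\C P^2$ the corresponding uniqueness theorem is due to Gromov, McDuff and Taubes \cite{Gr}, \cite{Mc}, \cite{Ta}. We know of no earlier global uniqueness theorem for generalized complex structures with type change.

We call $(S,D)$ a {\it del Pezzo pair} if $S$ is a del Pezzo surface and $D$ is a smooth anti-canonical curve. A {\it del Pezzo structure} is a generalized complex structure equivalent to $\J_\beta$, where $(S,\{\beta=0\})$ is a del Pezzo pair. Equivalence means diffeomorphism together with $B$-field transformation, and a twisting $3$-form is allowed throughout. Our first result has a purely differential topological hypothesis.

\medskip\noindent
{\bf Theorem \ref{th:standard}} {\it Let $\J$ be a stable generalized complex structure on $M$ with type change locus $D$. If $(M,D)$ is diffeomorphic to a del Pezzo pair, preserving the orientation of $M$, then $\J$ has arbitrarily small deformations which are del Pezzo structures.}
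\medskip

This follows from a numerical characterization, in which nothing is assumed about the topology of $M$. Let $\ome$ be the symplectic form of $\J$ on $U=M\setminus D$. Its canonical bundle has a preferred trivialization near $D$, which gives a {\it canonical class} $K\in H_2(U,\Z)$. We call $m(\J)=\int_K\ome$ the {\it mass}.

\medskip\noindent
{\bf Theorem \ref{th:mass}} {\it Let $\J$ be a stable generalized complex structure on a compact connected $4$-manifold, with $D$ connected and $D\cdot D>0$. Then $m(\J)\geq0$, and the following are equivalent: $m(\J)=0$; $K=0$; $\J$ has arbitrarily small deformations which are del Pezzo structures; $\J$ is deformation equivalent to a del Pezzo structure. There are exactly ten deformation classes of mass zero.}
\medskip

The residue of $\J$ identifies $D$ with $\C/\Lam$ for a lattice $\Lam\subset\C$. We call $\Lam$ {\it rational} if it contains a non-zero purely imaginary vector. For a generic lattice no deformation is needed.

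\medskip\noindent
{\bf Theorem \ref{th:generic}} {\it There is a residual set ${\cal R}$ of lattices, containing all rational lattices, such that every $\J$ as above with $m(\J)=0$ and $\Lam\in{\cal R}$ is a del Pezzo structure.}
\medskip

Together with Goto's existence theorem \cite{Go2}, this shows that for $\Lam\in{\cal R}$ the structure $\J$ has a generalized K\"ahler partner of symplectic type if and only if $K=0$ (Corollary \ref{cor:GK}). So a single characteristic class decides a question of integrability. The class $K$ is not determined by $M$: on $\C P^2$ there are infinitely many deformation classes with connected type change locus (Proposition \ref{prop:knot}).

Two limits of these results should be stated. We do not prove that ${\cal R}$ contains every lattice; for the remaining lattices we obtain only the statement up to arbitrarily small deformation. We also claim nothing when $D$ is disconnected or $D\cdot D\leq0$.

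The proof replaces the torus $D$ by a cycle of symplectic spheres. For del Pezzo pairs such a replacement is known: Collins, Jacob and Lin \cite{CJL} showed that a hyperk\"ahler rotation of $S\setminus D$ is the complement of a singular fibre in a rational elliptic surface. We carry it out for an arbitrary stable structure with rational lattice, using Symington's boundary reduction \cite{Sy}. A passage from stable structures to symplectic $4$-manifolds is also the subject of \cite{CW}. The deep inputs are the Seiberg--Witten theory of rational surfaces and the Torelli theorem of Li and Mak \cite{LM}. What remains is to match the periods and to control the resulting symplectomorphism near the cycle, so that $D$ can be put back.

In section 2 we give the normal form near $D$ and define the mass. In section 3 we recall the periods of del Pezzo structures. In section 4 we construct the closed symplectic manifold, and in section 5 we study neighbourhoods of its cycle of spheres. Section 6 treats rational lattices and section 7 general lattices. Section 8 contains the applications.

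\section{Stable generalized complex structures and the mass}
Let $M$ be a compact connected $4$-manifold, and $\J$ a generalized complex structure of even type twisted by a closed $3$-form $H$. A $B$-field transformation by an arbitrary real $2$-form is allowed, and changes $H$ by an exact form. {\it Deformation equivalence} is the relation generated by equivalences and smooth families of stable structures.

The degree zero part of the pure spinor is a section $s$ of a complex line bundle, and $\J$ is {\it stable} if $s$ vanishes transversally. Then $D=\{s=0\}$ is a co-oriented surface, and on $U=M\setminus D$ the pure spinor is $e^{B+i\ome}$ with $\ome$ symplectic. We orient $M$ by $\ome^2$.

The {\it elliptic tangent bundle} $\A$ is the vector bundle whose sections are the vector fields preserving the ideal $(|s|^2)$. It equals $TM$ over $U$. Along $D$ the kernel of $\A\to TM$ is an oriented plane bundle $\Pi$, spanned by the dilation and the rotation of the normal discs. Sections of $\w^\bullet\A^*$ are called {\it elliptic forms}. We use the following theorem of Cavalcanti and Gualtieri.

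\begin{theorem}[{\cite[Section 3]{CG2}}]\label{th:CG}
The forms $B$ and $\ome$ extend to elliptic forms which vanish on $\Pi$, and $\ome$ is non-degenerate on $\A$. Conversely, every closed non-degenerate elliptic $2$-form vanishing on $\Pi$ comes from a stable structure inducing the given co-orientation, and this structure is unique up to $B$-field transformation.
\end{theorem}

So we may identify $\J$ with $\ome$ and the co-orientation of $D$. {\it From now on $D$ is connected and $k:=D\cdot D>0$.}

Let $N_\Lam$ be a Hermitian line bundle of degree $k$ over $\C/\Lam$ with a connection of constant curvature. Up to a translation it is unique. Let $z=x+iy$ be the coordinate of $\C$, let $e^{2\pi\rho}$ be the fibre norm, and let $\vth$ be the connection form with fibre integral $1$. The vertical vector fields dual to $d\rho,\vth$ are denoted by $\pa_\rho,\pa_\theta$. We set
\begin{equation}\label{eq:model}
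\ome_\Lam=\im\big(dz\w(d\rho+i\vth)\big)=dx\w\vth+dy\w d\rho .
\end{equation}
A {\it chart} is a diffeomorphism $e$ from a neighbourhood of the zero section of $N_\Lam$ to a neighbourhood of $D$ which preserves the co-orientation and satisfies $e^*\ome=\ome_\Lam$. The next lemma is the normal form of \cite{CG2}. We include a proof because we need it with parameters.

\begin{lemma}\label{lem:chart}
Every stable structure has a chart. For a smooth family of structures parametrized by a ball, the charts can be chosen smoothly, starting from a given germ of a chart at one parameter value.
\end{lemma}
\begin{proof}
Choose a tubular projection, and identify the line bundle of $s$ with the pull-back of its restriction $N$ to $D$. Then $s$ identifies a neighbourhood of $D$ with a neighbourhood of the zero section of $N$. The dilations $m_t$ of $N$ preserve $\A$, and $m_t^*\ome$ is a smooth family of elliptic forms for $0\leq t\leq1$. Since $\ome|_\Pi=0$, its value at $t=0$ is
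$$\ome_0=\xi\w\vth+\eta\w d\rho+\alpha,$$
where $\xi,\eta,\alpha$ are forms on $D$. As $\ome_0$ is closed and non-degenerate, $\xi$ and $\eta$ are closed and $\xi\w\eta\neq0$. So the {\it residue} $\mu=\xi+i\eta$ identifies $D$ with $\C/\Lam$, where $\Lam$ is the lattice of periods of $\mu$.

Take the connection to have constant curvature. Since $k\neq0$, we can write $\alpha=d(c\vth+\nu)$ with a constant $c$ and a $1$-form $\nu$ on $D$. Moreover
$$\ome-\ome_0=d\int_0^1m_t^*\big(i_{\pa_\rho}(\ome-\ome_0)\big)\frac{dt}{2\pi t},$$
and the integrand is smooth because $\ome-\ome_0$ vanishes along $D$. Thus $\ome-\ome_\Lam=d\lambda$ with $\lambda$ an elliptic $1$-form. The forms $\ome_\Lam+t\,d\lambda$ are non-degenerate along $D$, since $(\ome_\Lam+t\alpha)^2=\ome_\Lam^2$. Moser's vector field is a section of $\A$, so it is tangent to $D$, and its flow gives a chart.

If $\nu$ is chosen by the Green operator, all steps are smooth in parameters, and a tubular neighbourhood which is already a chart is not changed.
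\end{proof}

The boundary $Y$ of a tubular neighbourhood of $D$ is a circle bundle of non-zero degree. Hence $H^1(Y,\R)$ is spanned by $dx,dy$, and $H^2(Y,\R)$ by $dx\w\vth,\ dy\w\vth$.

\begin{lemma}\label{lem:Moser}
Let $\ome_t$ be a smooth family of stable structures on $(M,D)$. If $[\mu_t]\in H^1(D,\C)$ and $[\ome_t]\in H^2(U,\R)$ are constant, then all members are equivalent.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:chart} and isotopy extension we may assume that $\ome_t=\ome_\Lam$ near $D$. Write $\dot\ome_t=d\lambda_t$ on $U$. Near $D$ the form $\lambda_t$ is closed. After subtracting an exact form, it is there a combination of $dx$ and $dy$ with constant coefficients. Then Moser's vector field is a combination of $\pa_\rho$ and $\pa_\theta$ near $D$, and extends smoothly to $M$.
\end{proof}

\begin{lemma}\label{lem:perturb}
For every small $\delta\in H^2(U,\R)$ there is a small deformation of $\J$, with the same $\A$, whose class is $[\ome]+\delta$. If this class is rational, then the lattice of the deformation is rational.
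\end{lemma}
\begin{proof}
Represent $\delta$, linearly in $\delta$, by a closed form which near $D$ equals $\nu\w\vth$, with $\nu$ a constant $1$-form on $\C/\Lam$. Add this form to $\ome$. For the second claim, the integral of $\ome$ over the tube lying over a loop $\gamma\subset D$ is $\pm\re\int_\gamma\mu$. If all these numbers are rational, then $\re:\Lam\to\R$ has a kernel.
\end{proof}

The pair $(\A,\ome)$ is a symplectic vector bundle, and $\Pi$ is an oriented Lagrangian subbundle over $D$. So $\Pi$ trivializes $\det_\C\A$ over $D$.

\begin{definition}
The {\it canonical class} of $\J$ is
$$K=-c_1(\A,\Pi)\in H^2(M,D;\Z)\cong H_2(U,\Z),$$
and the {\it mass} of $\J$ is $m(\J)=\int_K\ome$.
\end{definition}
The class $K$ is constant in smooth families.

\begin{lemma}\label{lem:K0}
Suppose that an elliptic $2$-form $\zeta$ vanishes on $\Pi$ and satisfies $\zeta\w\ome=0$ and $\zeta^2>0$ everywhere. Then $K=0$.
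\end{lemma}
\begin{proof}
Choose a metric on $\A$ for which $\ome$ and $\zeta$ are self-dual. For the resulting $\ome$-compatible complex structure, $\zeta=\re\Theta$ with $\Theta$ a nowhere vanishing $(2,0)$-form. The number $\Theta(\pa_\rho,\pa_\theta)$ is purely imaginary, and it is non-zero because $\Pi$ is totally real. So the trivialization given by $\Pi$ extends over $M$.
\end{proof}

\section{Periods of del Pezzo structures}
Let $(S,D)$ be a del Pezzo pair of degree $k$, and $\Omega=\beta^{-1}$. The pure spinor of $\J_\beta$ on $U=S\setminus D$ is $e^\Omega$, so $\ome=\im\Omega$. Lemma \ref{lem:K0} with $\zeta=\re\Omega$ gives
\begin{equation}\label{eq:dPmass}
K=0,\qquad m(\J_\beta)=0.
\end{equation}

Put $r=9-k$. Every del Pezzo pair is obtained from a lattice $\Lam$ and a point $p=(p_1,\dots,p_r)\in\C^r$ in one of two ways.
\begin{enumerate}
\item[(i)] Embed $\C/\Lam$ in $\C P^2$ by $|3(0)|$ and blow up $p_1,\dots,p_r$.
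\item[(ii)] For $k=8$, embed $\C/\Lam$ in $\C P^1\times\C P^1$ by $|2(0)|$ and $|(0)+(p_1)|$.
\end{enumerate}
We normalize $\Omega$ so that $\mu=dz$. The construction gives a del Pezzo pair unless one of finitely many relations $\sum n_jp_j\in\Lam$ holds, where $0\neq n\in\Z^r$ (see \cite{De} for general position). So each of the ten types has a connected parameter space. For $k=8$ we have $H_1(U,\Z)=0$ in case (i) and $H_1(U,\Z)=\Z/2$ in case (ii). Moving $p$ with $\Lam$ fixed gives the K-deformations of \cite{Go1} in the directions $H^1(S,\Theta_S(-D))$.

Let $D^\perp\subset H_2(S,\Z)$ be the orthogonal complement of $D$. There is an exact sequence
$$0\to H_1(D,\Z)\to H_2(U,\Z)\to D^\perp\to0,$$
where the first map takes a loop to the tube over it. The line bundle of a class $\xi\in D^\perp$ restricts to the point $\sum n_j(\xi)p_j$ of ${\rm Pic}^0D=\C/\Lam$. The map $n:D^\perp\otimes\R\to\R^r$ is an isomorphism.

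The classical period formula (compare \cite{Lo}) says that, for $\xi\in H_2(U,\Z)$,
\begin{equation}\label{eq:period}
\int_\xi\Omega=\pm i\Big(\lambda+\sum_jn_j(\xi)p_j\Big),\qquad\lambda\in\Lam,
\end{equation}
with a universal sign. Indeed, write $\xi$ as a difference of curves transverse to $D$, and join their intersection points with $D$ by thin tubes. The form $\Omega$ vanishes on the curves, and the tube over a path $\gamma$ contributes $\pm i\int_\gamma dz$ in the limit. In a family, the coordinates of $\lambda$ in a continuous basis of $\Lam$ are constant. Taking imaginary parts in (\ref{eq:period}) gives the following.

\begin{lemma}\label{lem:periods}
In a family of del Pezzo structures, $[\ome]\in H^2(U,\R)$ depends only on the real parts of $p$ and of a continuous basis of $\Lam$. If $\Lam$ is fixed, the variation of $[\ome]$ is a linear function of the variation of $\re p$, and this function is an isomorphism $\R^r\to{\rm Hom}(D^\perp,\R)$.
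\end{lemma}

\section{Cutting along a cycle of spheres}
In sections 4, 5 and 6 the lattice is rational. We write it as
$$\Lam_c=\Z\,ib+\Z\,(a-icb),\qquad a,b>0,\quad c\in\R .$$
Let $Z_c$ be the complement of the zero section in $N_{\Lam_c}$. On the infinite cyclic cover of $Z_c$ in the $x$-direction we put $\psi=-y/b\in\R/\Z$, and choose a fibre coordinate $\theta\in\R/\Z$ with $\vth=d\theta+(k/a)x\,d\psi$. With $u=b\rho+kx^2/2a$ we have
$$\ome_{\Lam_c}=dx\w d\theta+du\w d\psi .$$
So the cover is $\R^2\times T^2$ with moment map $(x,u)$. For a function $G(x,u)$, define the symplectomorphism
$$T_G(x,u,\theta,\psi)=(x,u,\theta+G_x,\psi+G_u).$$
For a suitable origin of $y$, the deck transformation is $\tau_c=\tau\circ T_{cu}$, where
$$\tau(x,u,\theta,\psi)=\big(A(x,u),\theta-k\psi,\psi\big),\qquad A(x,u)=\Big(x+a,\ u+kx+\frac{ka}2\Big).$$
Note that $\tau_{c+1}=\tau_c$, and that
\begin{equation}\label{eq:conj}
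T_G\circ\tau_c=\tau_c\circ T_{G\circ A}.
\end{equation}
Hence $T_G$ descends to $Z_c$ if $G\circ A-G$ is affine with integral linear part. The function
$$G_0=\frac1a\Big(xu-\frac{kx^3}{3a}-\frac{kx^2}4\Big)$$
satisfies $G_0\circ A-G_0=u+{\rm const}$. By (\ref{eq:conj}), for every $t\in\R$ we obtain a symplectomorphism
$$h_t:=T_{tG_0}:Z_c\longrightarrow Z_{c+t}$$
which preserves $x$ and $u$. In general it does not extend over the zero section.

Consider the convex polygon
$$P_0=\{u\geq\ell(x)\},\qquad\ell(x)=\max_{j\in\Z}\Big(jx-\frac{aj^2}{2k}\Big).$$
It is invariant under $A$. Its edges have primitive normals $(-j,1)$, so it satisfies the Delzant condition. Let $P$ be $P_0$, or an $A$-invariant Delzant polygon obtained from $P_0$ by chopping off small corners. We denote by $Z_c^P$ the toric manifold with moment polygon $P$, divided by $\tau_c$. The boundary of $P$ gives a cycle of spheres $C\subset Z_c^P$.

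Now let $\J$ be a stable structure with lattice $\Lam_c$, and $e$ a chart. The map $u\mapsto u-t$ is a dilation of $N_{\Lam_c}$. Composing $e$ with it for $t>0$ is called {\it lowering} the chart. After lowering, $e$ is defined on a neighbourhood of the closure of $\{(x,u)\notin P\}$. Remove from $U$ the image of $\{(x,u)\notin P\}$, and collapse the boundary as in $Z_c^P$. This is boundary reduction \cite{Sy}. The result is a closed symplectic manifold $(X,\ome_X)$, which we call the {\it cut} of $\J$. It contains $C$, and $X\setminus C$ is an open subset of $U$ onto which the inclusion induces a homotopy equivalence with $U$.

For the rest of this section $P=P_0$. Then $C$ has $k$ components $C_0,\dots,C_{k-1}$, each of area $a/k$. They are $(-2)$-spheres if $k\geq2$, and $C_0$ is a nodal sphere of square zero if $k=1$. The class $F=\sum[C_i]$ satisfies $F\cdot C_i=0$ and $\ome_X(F)=a$. We identify $H^2(X)$ with $H_2(X)$.

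\begin{lemma}\label{lem:cut}
We have $K_X=K-F$. Lowering the chart by $t$ adds $tF$ to $[\ome_X]$.
\end{lemma}
\begin{proof}
The Lagrangian planes spanned by $\pa_\theta$ and $\cos\varphi\,\pa_\rho+\sin\varphi\,\pa_\psi$ are invariant under $\tau_c$. They join $\Pi$ to the tangent planes of the tori. So $K$ may be computed relative to the section $\pa_\theta\w\pa_\psi$ of $\det_\C TX$. This section extends over $C$ and vanishes there to first order, which gives $c_1(X)=F-K$.

Let $C^\perp\subset H_2(X,\R)$ be the orthogonal complement of the classes $[C_i]$. It is the image of $H_2(U,\R)$. The $[C_i]$ span a subspace with radical $\R F$, so $C^\perp$ and the $[C_i]$ together span $F^\perp$. Lowering does not change the areas of classes in $C^\perp$ or of the $C_i$. Hence it changes $[\ome_X]$ by a multiple of $F$. The volume $[\ome_X]^2/2$ increases by $at$, so the multiple is $t$.
\end{proof}

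We use three standard facts on a closed symplectic $4$-manifold $X$.
\begin{enumerate}
\item[(S1)] If $K_X\cdot[\ome_X]<0$, or if $X$ has a metric of positive scalar curvature, then $X$ is a symplectic blow-up of $\C P^2$ or of a ruled surface \cite{Liu}, \cite{OO}.
\item[(S2)] Let $b^+(X)=1$ and $b_1(X)=0$. If $\xi\in H_2(X,\Z)$ satisfies $\xi^2\geq K_X\cdot\xi$ and $\ome_X(K_X-\xi)<0$, then $\ome_X(\xi)\geq0$, with equality only for $\xi=0$. This follows from the wall crossing formula and Taubes' theorem \cite{Ta}, \cite{LL}.
\item[(S3)] The class of a symplectic $(-1)$-sphere is represented by a stable $J$-holomorphic curve for every tame $J$ \cite{Mc}.
\end{enumerate}

\begin{proposition}\label{prop:positive}
If $\Lam$ is rational, then $m(\J)\geq0$. If $m(\J)=0$, then $K_X=-F$ and $X$ is the blow-up of $\C P^2$ at nine points.
\end{proposition}
\begin{proof}
Assume $m(\J)\leq0$. Then $K_X\cdot[\ome_X]=m(\J)-a<0$, so (S1) applies. The class $F$ is a non-zero sum of classes of spheres, and $F^2=K_X\cdot F=0$.

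Suppose that $X$ is a blow-up of a ruled surface over a curve of positive genus. Then classes of spheres lie in the span of the fibre $f$ and the exceptional classes. Since $F^2=0$, the class $F$ is a multiple of $f$. This contradicts $K_X\cdot f=-2$. So $X$ is rational.

Put $\xi=K_X+F$. Then $\xi^2-K_X\cdot\xi=\xi\cdot F=0$, $\ome_X(K_X-\xi)=-a<0$ and $\ome_X(\xi)=m(\J)\leq0$. By (S2) we have $\xi=0$. Thus $m(\J)=0$, $K_X=-F$ and $K_X^2=0$.
\end{proof}

\begin{lemma}\label{lem:lattice}
Let $X$ be the cut of a structure of mass zero. Then $k\leq9$, and $H_1(U,\Z)$ is $0$ or $\Z/2$ if $k=8$.

Let $X'$ be another such cut with the same $k$. If $k=8$, assume also $H_1(U',\Z)\cong H_1(U,\Z)$. Then, for suitable charts, there is an isometry $\iota:H_2(X,\Z)\to H_2(X',\Z)$ with $\iota[C_i]=[C_i']$ for all $i$.
\end{lemma}
\begin{proof}
Choose a tame $J$ for which $C$ is holomorphic, and apply (S3) to an exceptional class. It has intersection number $1$ with $F=-K_X$. Components of the stable curve contained in $C$ contribute $0$, and the other components meet each $C_i$ non-negatively. So some irreducible curve $E$ has intersection number $1$ with one $C_i$ and $0$ with the others.

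The translation by $(a-icb)/k$ lifts to an automorphism of $(N_{\Lam_c},\ome_{\Lam_c})$ which preserves $P_0$ and permutes the $C_i$ cyclically. Changing the chart by a power of it, we may assume $E\cdot C_0=1$.

The class $F$ is characteristic, so $E^2$ is odd. Adding a multiple of $F$ to the class $E$, we arrange $E^2=-1$. The orthogonal complement of $\langle E,F\rangle$ is even, unimodular and negative definite of rank $8$. Hence
$$H_2(X,\Z)=\langle E,F\rangle\oplus E_8,$$
and $[C_1],\dots,[C_{k-1}]$ form a base of a root system $A_{k-1}$ in $E_8$. In particular $k\leq9$.

The subsystems $A_{k-1}\subset E_8$ form one orbit under the Weyl group if $k\neq8$. For $k=8$ there are two orbits, according as the span is primitive or has index two in its saturation \cite{Dy}. These two cases are distinguished by
$$H_1(U,\Z)={\rm coker}\big(H_2(X,\Z)\to\Z^k,\ \xi\mapsto(\xi\cdot C_i)_i\big),$$
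which is $0$ or $\Z/2$ respectively. The Weyl group of $A_{k-1}$ and $-1$ together act transitively on the bases ordered along the Dynkin diagram. So there is an isometry of $E_8$ taking $[C_i]$ to $[C_i']$ for $i\geq1$. Extend it by $E\mapsto E'$ and $F\mapsto F'$.
\end{proof}

\section{Framings of the cycle}
A {\it framing} of a closed symplectic $4$-manifold $X$ is a germ along $C$ of a symplectic embedding $j:Z_c^P\to X$. A cut comes with a framing. Conversely, given a framing, we glue to $X\setminus j(C)$ a neighbourhood of the closure of $\{(x,u)\notin P\}$ in $Z_c$, and then add the zero section of $N_{\Lam_c}$. By Theorem \ref{th:CG} this gives a stable structure $\J(X,j)$. The two constructions are inverse to each other.

\begin{lemma}\label{lem:isotopy}
If $j_t$ is a smooth family of framings of $X$, then all $\J(X,j_t)$ are equivalent.
\end{lemma}
\begin{proof}
The glued manifolds form a smooth family with constant residue. The class of the symplectic form on $U_t\simeq X\setminus j_t(C)$ is the restriction of $[\ome_X]$, so it is constant. Apply Lemma \ref{lem:Moser}.
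\end{proof}

A {\it symplectic divisor} is a connected union of embedded symplectic surfaces which meet positively and transversally, without triple points.

\begin{proposition}\label{prop:framing}
Assume that $C$ has at least three components. Let $j,j'$ be framings of $X$ such that $j(C)$ and $j'(C)$ are isotopic through symplectic divisors, respecting the labels of the components. Then there are integers $n,l$ such that $j$ is isotopic through framings to $j'\circ h_n\circ T_{lu/k}$.
\end{proposition}
\begin{proof}
{\it Step 1.} The components of $j(C)$ and of $j'(C)$ are $\ome_X$-orthogonal. By Gompf's lemma \cite[Lemma 2.3]{Gom}, in its version with parameters \cite{Ev}, we may assume that this holds throughout the isotopy.

Choose along the isotopy Darboux charts at the nodes in which the branches are the coordinate axes, starting from those given by $j$. Extend them to area preserving parametrizations of the components and to symplectic identifications of their normal bundles. The symplectic neighbourhood theorem, with parameters and relative to the nodes, then covers the isotopy by an isotopy of $j$.

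So we may assume $j=j'\circ f$, where $f$ is a germ of a symplectomorphism of $(Z_c^P,C)$ preserving each component. As there are at least three components, $f$ fixes each node. We now deform $f$ through such germs.

{\it Step 2.} In toric coordinates $z=(z_1,z_2)$ at a node, $f$ preserves both axes. The maps $f(tz)/t$ join $f$ to its linear part. This lies in the connected group ${\rm Sp}(2,\R)\times{\rm Sp}(2,\R)$. The resulting isotopy to the identity is generated by Hamiltonians whose flows preserve both axes. This property survives multiplication by a cut-off function of $|z|^2$. So we may assume that $f$ is the identity near the nodes.

{\it Step 3.} Fix a component. Away from its nodes it has a neighbourhood which is the product of an annulus and a disc. Let $v$ and $w$ be the action coordinates of the two factors. They are integral affine functions of $(x,u)$, and $w=0$ on the component.

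The restriction of $f$ to the annulus is area preserving with compact support. By the theorems of Smale and Moser it is isotopic, among such maps, to a twist $T_{\chi_1(v)}$. Here $\chi_1'$ vanishes near one end and is an integer near the other. We multiply this isotopy by the identity of the disc, and compose with the inverse twist. Then $f$ is the identity on the component.

The derivative of $f$ on the symplectic normal bundle is now a map from the annulus to ${\rm Sp}(2,\R)$, equal to $1$ near both ends. Relative to the ends it is homotopic to the rotation by an angle $\chi_2(v)$, where $\chi_2$ vanishes near one end and is an integer near the other. The homotopy is realized by Hamiltonians which are quadratic on the discs, and the rotation is realized by $T_{\chi_2(v)w}$.

Do this for every component. Then $f$ is isotopic to $f_1\circ f_2$, where $f_2$ is the product of the toric maps just found, and $df_1={\rm id}$ along $C$. In a Weinstein neighbourhood of the diagonal, the graph of $f_1$ is the graph of a closed $1$-form whose $1$-jet vanishes along $C$. Scaling this form to zero joins $f_1$ to the identity.

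{\it Step 4.} The map $f_2$ is a fibrewise translation by an $\R^2/\Z^2$-valued function near $\pa P$, which is locally a gradient. A neighbourhood of $\pa P$ in $\R^2$ is simply connected, so $f_2=T_G$ for a function $G$ on it. By (\ref{eq:conj}),
$$G\circ A-G=lx+nu+{\rm const},\qquad l,n\in\Z .$$
Since $u\circ A-u=kx+{\rm const}$ and $x\circ A-x=a$, we can write
$$G=nG_0+\frac lku+G_1,$$
where $G_1\circ A-G_1$ is constant. Each $T_{tG_1}$ descends to $Z_c^P$. So $f_2$ is isotopic to $h_n\circ T_{lu/k}$.
\end{proof}

The map $T_{lu/k}$ is $\psi\mapsto\psi+l/k$. It is an automorphism of the line bundle $N_{\Lam_c}$, so composing a framing with it does not change $\J(X,j)$. The map $h_n$ is not such an automorphism. We deal with it by deforming the del Pezzo surface.

\begin{proposition}\label{prop:twist}
Let $(X',j')$ be a cut of a del Pezzo structure with lattice $\Lam_c$. Then $\J(X',j'\circ h_n)$ is a del Pezzo structure for every $n\in\Z$.
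\end{proposition}
\begin{proof}
Let $p$ be the parameter of the del Pezzo structure, and $e_0$ its chart. The real linear map
$$L_t(x+iy)=x+i(y-tbx/a)$$
takes $\Lam_c$ to $\Lam_{c+t}$ and preserves real parts. It also preserves the absence of a relation $\sum n_jp_j\in\Lam$. So the parameters $(\Lam_{c+t},L_tp)$ give a family of del Pezzo structures $(S_t,D_t,\ome_t)$. By Lemma \ref{lem:periods}, the class of $\ome_t$ on $U_t=S_t\setminus D_t$ is constant.

Choose charts $e_t$ starting from the germ of $e_0$. Let $\J_t$ be the stable structure obtained by attaching the zero section of $N_{\Lam_{c-n}}$ to $U_t$ by means of
$$e_t\circ h_{t+n}:Z_{c-n}\supset\{\rho\ll0\}\longrightarrow U_t .$$
This family has constant residue and constant class, so its members are equivalent by Lemma \ref{lem:Moser}. For $t=0$ it is $\J(X',j'\circ h_n)$. For $t=-n$ it is the del Pezzo structure on $S_{-n}$.
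\end{proof}

\section{Uniqueness for rational lattices}
We use the following theorem of Li and Mak.

\begin{theorem}[{\cite[Theorem 1.4]{LM}}]\label{th:LM}
Let $X,X'$ be closed symplectic $4$-manifolds with symplectic divisors $C=\bigcup C_i$ and $C'=\bigcup C_i'$ which are Poincar\'e dual to the first Chern classes. Suppose that a diffeomorphism $X\to X'$ takes $[C_i]$ to $[C'_i]$ for all $i$ and $[\ome_X]$ to $[\ome_{X'}]$. Then there is a symplectomorphism $\Psi:X\to X'$, with the same action on homology, such that $\Psi(C)$ is isotopic to $C'$ through symplectic divisors.
\end{theorem}

\begin{theorem}\label{th:rational}
If $\Lam$ is rational and $m(\J)=0$, then $\J$ is a del Pezzo structure.
\end{theorem}
\begin{proof}
Let $X$ be the cut of $\J$ along $P_0$. By Lemma \ref{lem:lattice} we have $k\leq9$. Choose a del Pezzo structure $\J'$ of degree $k$ with the same lattice $\Lam=\Lam_c$. If $k=8$, choose its type so that $H_1(U',\Z)\cong H_1(U,\Z)$. We take the numbers $\im p_j$ linearly independent over $\mathbb Q$ modulo the rational span of $\im\Lam$. Then $\re p$ may be moved arbitrarily without leaving the del Pezzo pairs.

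By (\ref{eq:dPmass}), Proposition \ref{prop:positive} and Lemma \ref{lem:lattice} apply to the cut $X'$ of $\J'$. We obtain an isometry $\iota$ with $\iota[C_i]=[C_i']$. Moving $p$ or lowering the charts deforms $(X,C)$ and $(X',C')$ smoothly, so $\iota$ persists under these operations. We use them to make
$$\delta=[\ome_X]-\iota^*[\ome_{X'}]$$
vanish.

First, $\delta$ vanishes on each $[C_i]$, since both areas are $a/k$. So $\delta$ defines a linear function on $C'^\perp/\R F'$. The map $H_2(U',\R)\to C'^\perp$ is surjective. The tubes have intersection number zero with every class of $U'$, so they map into the radical $\R F'$ of $C'^\perp$. This gives a surjection
$$D'^\perp\otimes\R\longrightarrow C'^\perp/\R F' .$$
Both spaces have dimension $9-k$, so it is an isomorphism. By Lemma \ref{lem:periods} we can move $\re p$ so that $\delta$ vanishes on $C^\perp$. Then $\delta$ vanishes on $F^\perp$, that is, $\delta$ is a multiple of $F$. By Lemma \ref{lem:cut}, lowering one of the two charts makes $\delta=0$.

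Every isometry of the second homology of the nine-point blow-up of $\C P^2$ is induced by a diffeomorphism \cite{Wa}. So $\iota$ is induced by an orientation preserving diffeomorphism.

Now chop off small corners of $P_0$ until the cycle has at least three components, and use the same polygon $P$ for $\J$ and $\J'$. Let $(\hat X,j)$ and $(\hat X',j')$ be the new cuts. They are blow-ups of $X$ and $X'$ at nodes, with equal sizes, and their cycles are anti-canonical symplectic divisors. The diffeomorphism extends to the connected sums so that it matches the new exceptional classes. Hence it satisfies the hypothesis of Theorem \ref{th:LM}.

Let $\Psi:\hat X\to\hat X'$ be the resulting symplectomorphism. By Proposition \ref{prop:framing}, the framing $\Psi\circ j$ is isotopic to $j'\circ h_n\circ T_{lu/k}$ for some integers $n,l$. Lemma \ref{lem:isotopy} gives
$$\J\cong\J(\hat X,j)\cong\J(\hat X',\Psi\circ j)\cong\J(\hat X',j'\circ h_n).$$
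The last structure is a del Pezzo structure by Proposition \ref{prop:twist}.
\end{proof}

\section{General lattices}
\begin{theorem}\label{th:mass}
Let $\J$ be a stable generalized complex structure on a compact connected $4$-manifold, with $D$ connected and $D\cdot D>0$. Then $m(\J)\geq0$, and the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $m(\J)=0$;
\item[\rm(2)] $K=0$;
\item[\rm(3)] $\J$ has arbitrarily small deformations which are del Pezzo structures;
\item[\rm(4)] $\J$ is deformation equivalent to a del Pezzo structure.
\end{enumerate}
There are exactly ten deformation classes of mass zero.
\end{theorem}
\begin{proof}
Assume $m(\J)\leq0$. If $K\neq0$ in $H_2(U,\R)$, then there are rational classes arbitrarily near $[\ome]$ which are negative on $K$. By Lemma \ref{lem:perturb} we get a structure with rational lattice and negative mass. This contradicts Proposition \ref{prop:positive}. So $K=0$ in $H_2(U,\R)$.

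Hence $m(\J)=0$, and all the deformations of Lemma \ref{lem:perturb} have mass zero. Those with rational class are del Pezzo structures by Theorem \ref{th:rational}. This proves the inequality and (1)$\Rightarrow$(3). The implications (3)$\Rightarrow$(4) and (2)$\Rightarrow$(1) are clear, and (4)$\Rightarrow$(2) follows from (\ref{eq:dPmass}).

Finally, the ten families of section 3 are connected, and their underlying manifolds are pairwise non-diffeomorphic.
\end{proof}

\begin{theorem}\label{th:generic}
There is a residual set ${\cal R}$ in the space of lattices of $\C$, containing all rational lattices, such that every $\J$ as in Theorem \ref{th:mass} with $m(\J)=0$ and $\Lam\in{\cal R}$ is a del Pezzo structure.
\end{theorem}
\begin{proof}
The deformations of Lemma \ref{lem:perturb} do not change $\A$, and by Lemma \ref{lem:chart} the triple $(M,D,\A)$ is locally constant up to diffeomorphism in smooth families. So by Theorem \ref{th:mass} it suffices to consider finitely many fixed triples with co-orientation. Fix one of them.

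Let ${\cal Z}$ be the space of closed elliptic $2$-forms vanishing on $\Pi$, with the $C^\infty$ topology. Consider the continuous linear map
$$\pi:{\cal Z}\to H^2(U,\R)\oplus H^1(D,\C),\qquad\pi(\ome)=([\ome],[\mu]).$$
Its image lies in the subspace $V$ of pairs for which the value on the tube over each $\gamma$ is $\pm\re\int_\gamma\mu$. By (\ref{eq:period}), near any del Pezzo structure the parameters $(\Lam,\re p)$ are mapped by $\pi$ onto an open subset of $V$. In particular $\pi:{\cal Z}\to V$ is surjective, and hence open.

The structures with $D\cdot D>0$ and $K=0$ form an open subset of ${\cal Z}$. As ${\cal Z}$ is second countable and locally convex, this subset is a countable union of convex open sets $O_\nu$. By Lemma \ref{lem:Moser}, two elements of $O_\nu$ with the same image under $\pi$ are equivalent. So there is a subset $V_\nu\subset\pi(O_\nu)$ such that $\ome\in O_\nu$ is a del Pezzo structure if and only if $\pi(\ome)\in V_\nu$.

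The set $V_\nu$ is open. Indeed, by Lemma \ref{lem:chart} the holomorphic family through a del Pezzo structure in $O_\nu$ can be realized by a smooth family in $O_\nu$, and its image under $\pi$ contains a neighbourhood of the given point.

Therefore $\pi(O_\nu)\setminus V_\nu$ is a countable union of compact sets, and so is its image $W_\nu$ in the space of lattices. By Theorem \ref{th:rational}, $W_\nu$ contains no rational lattice. The rational lattices are dense, so $W_\nu$ is meagre. Let ${\cal R}$ be the complement of the union of all the $W_\nu$, for all the triples.
\end{proof}

\section{Applications}
\subsection{Structures with a standard type change locus}
\begin{theorem}\label{th:standard}
Let $\J$ be a stable generalized complex structure on $M$ with type change locus $D$. If $(M,D)$ is diffeomorphic to a del Pezzo pair, preserving the orientation of $M$, then $\J$ has arbitrarily small deformations which are del Pezzo structures. If moreover $\Lam\in{\cal R}$, then $\J$ is a del Pezzo structure.
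\end{theorem}
\begin{proof}
By Theorems \ref{th:mass} and \ref{th:generic} it suffices to show that $K=0$. By Lemma \ref{lem:perturb} we may assume that $\Lam$ is rational, and then it suffices to show that $m(\J)=0$.

Let $\phi:(M,D)\to(S,D')$ be the diffeomorphism. Replacing $S$ by its complex conjugate if necessary, we assume that $\phi$ preserves the co-orientation. Then it preserves the orientations of the two tori. By deforming the lattice of the del Pezzo structure we arrange that $\phi^*[\mu']=[\mu]$. So the two structures have charts $e,e'$ on the same $N_\Lam$.

The tubular neighbourhoods $\phi\circ e$ and $e'$ induce the same map on $H_1(\C/\Lam)$, so their restrictions to the zero section are isotopic. By the uniqueness of tubular neighbourhoods, $\phi\circ e$ is isotopic to $e'\circ g$ for a unitary gauge transformation $g$. We may assume that $g^*\vth-\vth$ is a constant $1$-form. The time one flow of the horizontal lift of a constant vector field $v$ changes $\vth$ by $i_vd\vth$. Since $k\neq0$, we can choose $v$ so that the composite of $g$ with this flow preserves $\vth$.

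Thus, after an isotopy of $\phi$ and a change of the chart $e'$, we have $\phi\circ e=e'$ near the zero section. Then $\phi$ induces an orientation preserving diffeomorphism of the cuts $X\to X'$ which takes $F$ to $F'$.

By Proposition \ref{prop:positive} applied to $X'$, the manifold $X$ is diffeomorphic to the nine-point blow-up of $\C P^2$, and $F$ is a primitive class of square zero. We have $K_X^2=2\chi(X)+3\,{\rm sign}(X)=0$ and $K_X\cdot F=0$. As $b^+(X)=1$, it follows that $K_X=nF$ for an integer $n$.

The manifold $X$ has a metric of positive scalar curvature. So by (S1) it contains a symplectic $(-1)$-sphere $E$. By (S3), for a $J$ making $C$ holomorphic, we have $F\cdot E\geq0$. Now $-1=K_X\cdot E=n\,F\cdot E$ gives $n=-1$. Hence $m(\J)=\ome_X(K_X+F)=0$.
\end{proof}

A generalized complex $4$-manifold is almost complex, and $\C P^2$ is almost complex for only one orientation. So we obtain the following.

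\begin{corollary}
The stable generalized complex structures on $\C P^2$ whose type change locus is smoothly isotopic to a non-singular cubic form a single deformation class. Those with $\Lam\in{\cal R}$ are equivalent to holomorphic Poisson structures.
\end{corollary}

\subsection{Generalized K\"ahler structures}
An {\it almost generalized K\"ahler partner of symplectic type} for $\J$ is an almost generalized complex structure $\J'$ of type zero which commutes with $\J$ and defines with it a positive generalized metric. If $\J'$ is integrable, the pair is generalized K\"ahler and gives a bihermitian structure $(J^+,J^-,h)$ \cite{Gu}.

\begin{corollary}\label{cor:GK}
Let $\J$ be as in Theorem \ref{th:mass}, with $\Lam\in{\cal R}$. Then the following are equivalent:
\begin{enumerate}
\item[\rm(1)] $\J$ has a generalized K\"ahler partner of symplectic type;
\item[\rm(2)] $\J$ has an almost generalized K\"ahler partner of symplectic type;
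\item[\rm(3)] $K=0$;
\item[\rm(4)] $\J$ is a del Pezzo structure.
\end{enumerate}
The implications $(4)\Rightarrow(1)\Rightarrow(2)\Rightarrow(3)$ hold for every lattice.
\end{corollary}
\begin{proof}
(1)$\Rightarrow$(2) is trivial, and (3)$\Rightarrow$(4) is Theorem \ref{th:generic}.

(2)$\Rightarrow$(3). Let $e^{B'+i\ome'}$ be the pure spinor of $\J'$. Since $\J$ and $\J'$ commute, the Mukai pairings of $e^{B+i\ome}$ with $e^{B'\pm i\ome'}$ vanish. With $\zeta=B-B'$ this reads $(\zeta+i(\ome\mp\ome'))^2=0$. Hence
$$\zeta\w\ome=0,\qquad\zeta^2=\ome^2+\ome'^2 .$$
The inverses of $\ome$ and $\ome'$ are, up to sign, $\frac12(J^+\mp J^-)h^{-1}$. So on $U$ both forms tame $J^+$ up to sign, and $\ome'^2>0$. By continuity $\zeta\w\ome=0$ and $\zeta^2\geq\ome^2$ on $\A$. Also $\zeta$ vanishes on $\Pi$, since $B$ does and $B'$ is smooth. So Lemma \ref{lem:K0} applies.

(4)$\Rightarrow$(1). By Goto's theorem \cite{Go2}, $\J_{t\beta}$ has a generalized K\"ahler partner of symplectic type for small $t>0$. Multiplying the $2$-forms in both pure spinors by $t$ gives a generalized K\"ahler pair whose first member is $\J_\beta$.
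\end{proof}

\subsection{Knotted type change loci on $\C P^2$}
The hypothesis on $D$ in Theorem \ref{th:standard} cannot be dropped. The construction below is the rim surgery of Fintushel and Stern \cite{FS1}, performed symplectically as in \cite{FS2}.

\begin{proposition}\label{prop:knot}
There are infinitely many deformation classes of stable generalized complex structures on $\C P^2$ with $D$ connected and $D\cdot D=9$. Exactly one of them has mass zero. No structure in the other classes has a generalized K\"ahler partner of symplectic type.
\end{proposition}
\begin{proof}
Start with the del Pezzo structure on $\C P^2$ with $\Lam=a\Z+ib\Z$. In a chart, $\Sigma=\{y=0,\ \rho=\rho_1\}$ is a symplectic torus in $U$ of area $a$ with trivial normal bundle.

Let $\kappa\subset S^3$ be a fibred knot of genus $g$, with exterior $E_\kappa$. Replace a neighbourhood $\Sigma\times D^2$ by $S^1\times E_\kappa$. We glue $S^1$ to the $x$-circle, the meridian of $\kappa$ to the $\theta$-circle, and the longitude of $\kappa$ to $\pa D^2$. This is a symplectic sum \cite{FS2}, and the Seifert fibres are symplectic. It is performed away from $D$, so it gives a stable structure $\J_\kappa$.

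The torus $\Sigma$ is the product of the $x$-circle with an unknot in a $3$-ball. The meridian of $\kappa$ is glued to the longitude of this unknot, so the surgery turns the ball into a ball. Hence the manifold is again $\C P^2$.

The original trivialization of the canonical bundle persists outside $S^1\times E_\kappa$. So the new class $K$ comes from $H_2(S^1\times E_\kappa,\Z)$, which is generated by a parallel copy of $\Sigma$. A normal disc of $\Sigma$ has been replaced by a symplectic surface of genus $g$ with the same normal framing on the boundary. Pairing with this surface gives
$$K=2g[\Sigma],\qquad m(\J_\kappa)=2ga .$$
The divisibility of $K$ in $H_2(U,\Z)/{\rm torsion}$ is invariant under deformation equivalence. For $g>0$ it is a positive multiple of $2g$, so it takes infinitely many values. The last two assertions follow from Theorem \ref{th:mass} and Corollary \ref{cor:GK}.
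\end{proof}

\end{document}
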